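\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage[bookmarks=false]{hyperref}

\title{Weakly compact Cartan subalgebras and measures at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\, \overline{\otimes}\,}
\newcommand{\dpr}{^{\prime\prime}}
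\newcommand{\actson}{{\, \curvearrowright \,}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Boutonnet, Ioana and Peterson that the II$_1$ factor of a free ergodic measure preserving action of a properly proximal group has at most one weakly compact Cartan subalgebra, up to unitary conjugacy. We show that such a subalgebra produces a measure on the Stone-\v{C}ech compactification of the group which is left invariant on right invariant Borel sets, and that this measure cannot charge the boundary. For $\SL_d(\Z)$, the second step takes only linear algebra and Poincar\'e recurrence.
\end{abstract}

\maketitle

%%%%%%%%%%
\section{Introduction}

The constructions of Murray and von Neumann \cite{MvN36,MvN43} attach an algebra $L\Gamma$ to a countable group $\Gamma$, and an algebra $L^\infty(X)\rtimes\Gamma$ to a probability measure preserving ({\it p.m.p.}) action $\Gamma\actson(X,m)$. If the action is free, then $L^\infty(X)$ is a \emph{Cartan subalgebra} of the crossed product: it is maximal abelian and its normalizer generates everything. Recovering the action from the algebra usually begins with showing that there is no other one. We are concerned with this problem for $\SL_d(\Z)$ and related groups.

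For non-abelian free groups, the problem was solved in two stages.
\begin{enumerate}
\item Ozawa and Popa \cite{OP10a} isolated the notion of \emph{weak compactness} (Definition \ref{WC}), and used it to prove uniqueness of the Cartan subalgebra for free ergodic profinite actions.
\item Popa and Vaes \cite{PV14a} found a relative form of weak compactness, and obtained uniqueness for all free ergodic p.m.p.\ actions.
\end{enumerate}
These results were extended in \cite{CS13,PV14b} to non-amenable groups that are weakly amenable and bi-exact. The groups $\SL_d(\Z)$, $d\geq 3$, have neither property. They were reached by Boutonnet, Ioana and Peterson, in the following theorem.

\begin{thm}[{\cite[Theorem 1.1]{BIP21}}]\label{SL thm}
Let $\Gamma=\SL_d(\Z)$, with $d\geq 2$.
\begin{enumerate}
\item No Cartan subalgebra of $L\Gamma$ is weakly compact.
\item Let $\sigma:\Gamma\actson(X,m)$ be a free ergodic p.m.p.\ action. Every weakly compact Cartan subalgebra of $L^\infty(X)\rtimes\Gamma$ is unitarily conjugate to $L^\infty(X)$, and one exists exactly when $\sigma$ is weakly compact.
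\end{enumerate}
\end{thm}

The same authors introduced \emph{properly proximal} groups (Definition \ref{pp}), a class now known to contain all countable acylindrically hyperbolic groups \cite{OTY26}, and proved two general results.

\begin{thm}[{\cite[Theorem 1.4]{BIP21}}]\label{pp thm}
Both assertions of Theorem \ref{SL thm} hold whenever $\Gamma$ is properly proximal.
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{BIP21}}]\label{wa thm}
If $\Gamma$ is properly proximal and weakly amenable, then $L\Gamma$ has no Cartan subalgebra, and for every free ergodic p.m.p.\ action of $\Gamma$, all Cartan subalgebras of $L^\infty(X)\rtimes\Gamma$ are unitarily conjugate.
\end{thm}

The proof in \cite{BIP21} has three parts. The finitely many actions in the definition of proper proximality are first merged into one statement about continuous functions on the Stone-\v{C}ech boundary $\partial\Gamma$. This is \cite[Theorem 4.3]{BIP21}, whose main implication, due to Ozawa, combines a Hahn-Banach argument, convex approximation in a bidual, and an infinite gluing along a quasicentral approximate unit. Next comes a computation modulo compact operators, which relies on a description of intertwining by central states \cite[Lemma 3.3]{OP10b}. Finally, $\SL_d(\Z)$ is shown to be properly proximal by means of the Cartan decomposition, dynamics on flag varieties and Furstenberg's lemma. The later approaches of \cite[Theorems 6.4 and 6.11]{DKEP23} and \cite{FQT26} apply to more general algebras, and go through non-commutative compactifications built from topologies on operator bimodules.

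Our purpose is to prove the three theorems without any of these tools. Call a measure on $\partial\Gamma$ \emph{balanced} if left translations preserve the mass of every right invariant Borel set. All the operator algebraic work goes into the following dichotomy, which is valid for every countably infinite group.

\begin{thm}\label{dichotomy}
Let $M=Q\rtimes\Gamma$ be the crossed product of a trace preserving action on a tracial von Neumann algebra. Let $P\subset M$ be a weakly compact subalgebra with $L\Gamma\subset\cN_M(P)\dpr$. Then $P\prec_M Q$, or $\partial\Gamma$ carries a balanced probability measure.
\end{thm}

The gain comes from allowing Borel sets. Their spectral projections commute exactly with right translations, so compact errors never appear. Each action in the definition of proper proximality can be treated separately, so nothing has to be glued. For $\SL_d(\Z)$, we do not even verify proper proximality: the range of the matrix $\lim_{g\to\omega}g/\Vert g\Vert$, a discontinuous function of $\omega\in\partial\Gamma$, excludes balanced measures directly.

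Several ideas are borrowed. Using weak compactness to trade left for right multiplication goes back to \cite{OP10a}, and Claim 1 in Section \ref{section balanced} is a shortened form of the claim in the proof of \cite[Theorem 4.16]{BIP21}. The function used in Proposition \ref{pp prop} comes from \cite[Lemma 3.9]{BIP21}. Cutting by the indicator of a closed invariant set, viewed in a bidual, is the easy implication (i)$\Rightarrow$(iv) of \cite[Theorem 4.3]{BIP21}; biduals also play a central role in \cite[Section 8]{DKEP23}. Limits of normalized matrices were used by Furstenberg \cite{Fu76}, and on the boundary of $\SL_3(\Z)$ in \cite{BR24}. The recurrence argument for unipotent matrices is the one in Dani's proof of Borel's density theorem \cite{Da80}.

\subsection{Organization of the paper}
Section 2 fixes notation and states the two standard facts on Cartan subalgebras that we quote. Theorem \ref{dichotomy} is proved in Section 3. We deduce Theorems \ref{pp thm} and \ref{wa thm} in Section 4, and Theorem \ref{SL thm} in Section 5. Theorem \ref{wa thm} alone needs a further input, a theorem of Popa and Vaes which is also used in \cite{BIP21}. No result of \cite{BIP21} is assumed.

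%%%%%%%%%%
\section{Notation}

\subsection*{Groups and boundaries}
Throughout, $\Gamma$ is a countably infinite group, $\Delta\Gamma$ is its Stone-\v{C}ech compactification, and $\partial\Gamma=\Delta\Gamma\setminus\Gamma$. Thus $C(\Delta\Gamma)=\ell^\infty(\Gamma)$, and every map from $\Gamma$ to a compact Hausdorff space extends continuously to $\Delta\Gamma$. In particular, the translations $g\mapsto sgt$ extend to homeomorphisms $\omega\mapsto s\omega t$. Measures on compact spaces are positive, finite, regular Borel measures.

\subsection*{Von Neumann algebras}
For a tracial von Neumann algebra $(M,\tau)$ and a subalgebra $P$, we write $\cU(P)$ for the unitary group, $\cN_M(P)$ for the normalizer, and $E_P$ for the trace preserving conditional expectation.

\begin{defn}[\cite{OP10a}]\label{WC}
A trace preserving action on $(P,\tau)$ is \emph{weakly compact} if some state on $B(L^2(P))$ restricts to $\tau$ on $P$ and is invariant under conjugation by $\cU(P)$ and by the unitaries implementing the action. A subalgebra $P\subset M$ is \emph{weakly compact} if the conjugation action $\cN_M(P)\actson P$ is.
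\end{defn}

\begin{defn}[\cite{Po06a,Po06b}]\label{intertwining}
For subalgebras $P,Q\subset M$, we write $P\prec_M Q$ if no net $(v_n)$ in $\cU(P)$ satisfies $\Vert E_Q(xv_ny)\Vert_2\to0$ for all $x,y\in M$.
\end{defn}

We quote the following two facts.
\begin{enumerate}[(F1)]
\item If $A,B$ are Cartan subalgebras of a II$_1$ factor $M$ and $A\prec_M B$, then they are unitarily conjugate \cite[Theorem A.1]{Po06a}.
\item If a free p.m.p.\ action $\Gamma\actson(X,m)$ is weakly compact, then $L^\infty(X)$ is weakly compact in $L^\infty(X)\rtimes\Gamma$ \cite[Proposition 3.4]{OP10a}.
\end{enumerate}

\subsection*{Crossed products}
From now on $M=Q\rtimes\Gamma$ is a tracial crossed product, with canonical unitaries $u_g$. Let $M_0\subset M$ be the C$^*$-algebra generated by $Q$ and the $u_g$. Every $u\in\cU(M)$ is a $\Vert\cdot\Vert_2$-limit of unitaries of $M_0$. Indeed, write $u=e^{ih}$ with $h=h^*\in M$, approximate $h$ by self-adjoint elements $h_n\in M_0$, and use $\Vert e^{ih_n}-e^{ih}\Vert_2\leq\Vert h_n-h\Vert_2$.

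Let $J$ be the canonical conjugation of $L^2(M)$, and put $\bar x=JxJ$ for $x\in M$. Let $p_g$ be the projection onto $L^2(Q)u_g$. These projections have sum $1$, and for $g,s\in\Gamma$, $a\in Q$ and $x,y\in M$ we have
\begin{equation}\label{relations}
u_sp_gu_s^*=p_{sg},\qquad \bar u_sp_g\bar u_s^*=p_{gs^{-1}},\qquad [a,p_g]=[\bar a,p_g]=[x,\bar y]=0.
\end{equation}
We view $f\in\ell^\infty(\Gamma)$ as the operator $\sum_gf(g)p_g$, and denote by $C$ the C$^*$-algebra generated by $M$, $JMJ$ and $\ell^\infty(\Gamma)$. For $x\in M$, we have
\begin{equation}\label{fourier}
p_gxp_h=p_g\,E_Q(xu_{hg^{-1}})\,u_{gh^{-1}}.
\end{equation}
This follows from \eqref{relations} when $x\in Qu_s$, and in general by normality.

By a \emph{graded representation} of $M$ we mean any normal representation equipped with an anti-unitary involution $J$ and projections $p_g$ of sum $1$ which satisfy \eqref{relations}. The definition of $C$ and formula \eqref{fourier} carry over unchanged. Except in Section \ref{section wa}, the only one we need is $L^2(M)$.

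%%%%%%%%%%
\section{Balanced measures of weakly compact inclusions}\label{section balanced}

\begin{defn}
A measure $\mu$ on $\Delta\Gamma$ is \emph{balanced} if $\mu(sB)=\mu(B)$ for every $s\in\Gamma$ and every right invariant Borel set $B\subset\Delta\Gamma$.
\end{defn}

Approximating by simple functions, we then have $\int h(s\omega)\,d\mu(\omega)=\int h\,d\mu$ for every bounded right invariant Borel function $h$. Since $\partial\Gamma$ is invariant on both sides, the restriction of a balanced measure to $\partial\Gamma$ is balanced.

%%%%%
\subsection{States from weak compactness}
We first record, as in \cite{BIP21}, what weak compactness says about the algebra $C$.

\begin{defn}
Given $P\subset M$, a \emph{$P$-state} is a state $\varphi$ on the algebra $C$ of a graded representation of $M$, such that
\begin{enumerate}[(a)]
\item $\varphi(x)=\tau(x)$ and $\varphi(\bar x)=\overline{\tau(x)}$ for all $x\in M$;
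\item $\varphi\circ\Ad(v)=\varphi$ for all $v\in\cU(P)$;
\item $\varphi\circ\Ad(u\bar u)=\varphi$ for all $u\in\cN_M(P)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{state}
If $P\subset M$ is weakly compact, then there is a $P$-state.
\end{lem}
\begin{proof}
Take a state $\psi$ on $B(L^2(P))$ as in Definition \ref{WC}, and let $\varphi(T)$ be its value on the compression of $T\in C$ to $L^2(P)\subset L^2(M)$. The unitaries $v$ and $u\bar u$ preserve $L^2(P)$, and the latter implements $\Ad(u)$ there. This gives (b) and (c).

The compressions of $x$ and $\bar x$ are $E_P(x)$ and $JE_P(x)J$. So (a) reduces to checking that the state $a\mapsto\overline{\psi(JaJ)}$ on $P$ equals $\tau$. It does on the center of $P$, where $JaJ=a^*$ on $L^2(P)$; this settles the abelian case. In general, this state is tracial, because $\psi$ is invariant under conjugation by $\bar v=v^*(v\bar v)$ for $v\in\cU(P)$. By Dixmier's averaging theorem, a tracial state is determined by its restriction to the center.
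\end{proof}

%%%%%
\subsection{The dichotomy}
In view of Lemma \ref{state}, the next result contains Theorem \ref{dichotomy}.

\begin{thm}\label{main tech}
Let $P\subset M$ admit a $P$-state and satisfy $L\Gamma\subset\cN_M(P)\dpr$. Then $P\prec_MQ$, or $\partial\Gamma$ carries a balanced probability measure.
\end{thm}
\begin{proof}
Let $\pi$ be the GNS representation of a $P$-state $\varphi$, with cyclic vector $\xi$. We still write $\varphi$ for the vector state of $\xi$ on $\pi(C)\dpr$, and we omit $\pi$ from formulas. By weak continuity, (c) holds on $\pi(C)\dpr$. By (a),
\begin{equation}\label{norms}
\Vert x\xi\Vert=\Vert\bar x\xi\Vert=\Vert x\Vert_2,\quad\text{for all }x\in M.
\end{equation}
Let $R$ be the algebra of those $T\in\pi(C)\dpr$ which commute with $\bar w$ for every $w\in M_0$. It contains $\pi(M)$.

\medskip
{\bf Claim 1.} We have $\varphi(xT)=\varphi(Tx)$ for all $T\in R$ and $x\in L\Gamma$.

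Take $u\in\cN_M(P)$ and unitaries $w_n\in M_0$ with $\Vert w_n-u\Vert_2\to0$. By (c) and \eqref{norms},
\[\varphi(uTu^*)=\varphi(\bar u^*T\bar u)=\lim_n\langle T\bar w_n\xi,\bar w_n\xi\rangle=\varphi(T).\]
Replacing $T$ by $Tu$, we get $\varphi(xT)=\varphi(Tx)$ for $x=u$. Both sides are linear in $x$, and bounded by $\Vert T\Vert\Vert x\Vert_2$ thanks to \eqref{norms}. So they agree on the $\Vert\cdot\Vert_2$-closed span of $\cN_M(P)$ in $M$, which contains $L\Gamma$.

\medskip
Let $E$ be the spectral measure of the restriction of $\pi$ to $C(\Delta\Gamma)$, that is, the unique regular projection valued measure with $\pi(f)=\int f\,dE$. It takes values in $\pi(\ell^\infty(\Gamma))\dpr$. Define a probability measure on $\Delta\Gamma$ by $\mu(B)=\varphi(E(B))$.

\medskip
{\bf Claim 2.} The measure $\mu$ is balanced.

By \eqref{relations} and the uniqueness of $E$, every Borel set $B$ satisfies
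\[u_sE(B)u_s^*=E(sB),\qquad \bar u_sE(B)\bar u_s^*=E(Bs^{-1}),\qquad [\bar a,E(B)]=0,\]
for $s\in\Gamma$ and $a\in Q$. If $B$ is right invariant, the last two relations say that $E(B)\in R$. Claim 1, applied to $x=u_s$ and $T=E(B)u_s^*$, then gives $\mu(sB)=\mu(B)$.

\medskip
{\bf Claim 3.} If $\mu(\Gamma)>1/2$, then $P\prec_MQ$.

Choose a finite set $F\subset\Gamma$ with $\mu(F)>1/2$, and put $p=\sum_{g\in F}p_g$. For $v\in\cU(P)$, (b) gives $\Vert pv\xi\Vert^2=\mu(F)$, while $\Vert pv(1-p)\xi\Vert^2\leq1-\mu(F)$. Using \eqref{fourier} and \eqref{norms}, we find
\[0<\sqrt{\mu(F)}-\sqrt{1-\mu(F)}\leq\Vert pvp\,\xi\Vert\leq\sum_{g,h\in F}\Vert E_Q(vu_{hg^{-1}})\Vert_2.\]
The lower bound does not depend on $v$, so $P\prec_MQ$.

\medskip
Thus if $P\nprec_MQ$, then $\mu(\partial\Gamma)\geq1/2$, and it remains to normalize $\mu_{|\partial\Gamma}$.
\end{proof}

\begin{cor}\label{cartan}
Assume that $\partial\Gamma$ carries no balanced probability measure. Then no Cartan subalgebra $A\subset L\Gamma$ admits an $A$-state. For a free ergodic p.m.p.\ action $\sigma:\Gamma\actson(X,m)$, any Cartan subalgebra $A\subset L^\infty(X)\rtimes\Gamma$ admitting an $A$-state is unitarily conjugate to $L^\infty(X)$. In particular, $\Gamma$ satisfies both assertions of Theorem \ref{SL thm}.
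\end{cor}
\begin{proof}
As $\Gamma$ is infinite, $L\Gamma$ is diffuse, and so are its maximal abelian subalgebras. A Cartan subalgebra $A\subset L\Gamma$ therefore contains unitaries tending weakly to $0$, whence $A\nprec_{L\Gamma}\C$. Theorem \ref{main tech} with $Q=\C$ gives the first statement. The second follows from Theorem \ref{main tech} with $Q=L^\infty(X)$ and (F1).

By Lemma \ref{state}, both statements apply to weakly compact Cartan subalgebras. If the crossed product has one, then its conjugate $L^\infty(X)$ is weakly compact, and so is $\sigma$ because the $u_g$ normalize $L^\infty(X)$. The converse is (F2).
\end{proof}

%%%%%%%%%%
\section{Proper proximality and uniqueness of Cartan subalgebras}

Given a continuous action of $\Gamma$ on a compact Hausdorff space $K$ and $\eta\in\Prob(K)$, let $\beta:\Delta\Gamma\to\Prob(K)$ be the weak-$*$ continuous extension of $g\mapsto g\eta$, and put
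\[\partial_\eta\Gamma=\{\omega\in\Delta\Gamma\mid\beta(\omega t)=\beta(\omega)\text{ for all }t\in\Gamma\}.\]
This set is closed and right invariant. It is also left invariant, since $\beta(s\omega)=s\beta(\omega)$.

\begin{defn}[{\cite[Definition 4.1]{BIP21}}]\label{pp}
The group $\Gamma$ is \emph{properly proximal} if $\partial\Gamma$ is a finite union of sets $\partial_{\eta_i}\Gamma$, where $\eta_i\in\Prob(K_i)$ and each $K_i$ is a compact $\Gamma$-space without invariant probability measure.
\end{defn}

%%%%%
\subsection{Absence of balanced measures}

\begin{prop}\label{pp prop}
The boundary of a properly proximal group carries no balanced probability measure.
\end{prop}
\begin{proof}
Let $\mu$ be balanced, and let $(K,\eta)$ be one of the pairs in Definition \ref{pp}. For $f\in C(K)$, the bounded Borel function
\[h_f(\omega)=\mathbf 1_{\partial_\eta\Gamma}(\omega)\int_Kf\,d\beta(\omega)\]
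is right invariant and satisfies $h_f(s\omega)=h_{f\circ s}(\omega)$. Hence $f\mapsto\int h_f\,d\mu$ is a $\Gamma$-invariant measure on $K$, of total mass $\mu(\partial_\eta\Gamma)$. This mass must be $0$. Since these sets cover $\partial\Gamma$, we get $\mu(\partial\Gamma)=0$.
\end{proof}

Together with Corollary \ref{cartan}, this proves Theorem \ref{pp thm}.

\begin{rem}
The proof allows countably many pairs $(K_i,\eta_i)$. One may also define proper proximality, as in \cite{DKEP23}, by the absence of a left invariant state on the algebra of $f\in\ell^\infty(\Gamma)$ with $f(\,\cdot\,t)-f\in c_0(\Gamma)$ for all $t$. Such functions are right invariant on $\partial\Gamma$, so a balanced probability measure on $\partial\Gamma$ would give such a state. The equivalence of the two definitions is thus never needed.
\end{rem}

%%%%%
\subsection{Weakly amenable groups}\label{section wa}

Cartan subalgebras are amenable, so Theorem \ref{wa thm} follows from Corollary \ref{cartan}, Proposition \ref{pp prop} and the next substitute for Lemma \ref{state}.

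\begin{lem}\label{state wa}
If $\Gamma$ is weakly amenable and $P\subset M$ is amenable, then there is a $P$-state.
\end{lem}

We use the following part of \cite[Theorem 5.1]{PV14a}, in which our $z_w$ is written $\theta(\overline w)$. Let $\Gamma$ be weakly amenable, let $(B,\tau)$ be tracial, and let $A\subset B\ovt L\Gamma$ be amenable, with normalizer $\cN$. Then there are a von Neumann algebra $N\supset B$, unitaries $z_w\in(B'\cap N)\ot1$ for $w\in\cN$, and a net of normal states $\psi_i$ on $N\ovt L\Gamma$ such that
\begin{itemize}
\item $\psi_i(x)\to\tau(x)$ for $x\in B\ovt L\Gamma$;
\item $\psi_i(wz_w)\to1$ for $w\in\cU(A)$;
\item $\Vert\psi_i\circ\Ad(wz_w)-\psi_i\Vert\to0$ for $w\in\cN$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{state wa}]
As in \cite{PV14a}, take $B=M$, and identify $M$ with its image in $B\ovt L\Gamma$ under the trace preserving embedding $au_g\mapsto au_g\ot u_g$, $a\in Q$. Apply the above result to $A=P$, noting that $\cN_M(P)\subset\cN$. Represent $N\ovt L\Gamma$ in standard form on $L^2(N)\ot\ell^2(\Gamma)$, with conjugation $J$, and let $p_g$ be the projection onto $L^2(N)\ot\delta_g$. The relations \eqref{relations} hold, so this is a graded representation of $M$.

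Let $\xi_i$ be the vector of the positive cone which implements $\psi_i$, and let $\varphi$ be a weak-$*$ cluster point of the corresponding vector states on $C$. The first condition and $J\xi_i=\xi_i$ give (a). The other two conditions and the Powers-St{\o}rmer inequality give
\[\Vert vz_v\xi_i-\xi_i\Vert\to0\quad\text{and}\quad\Vert uz_uJuz_uJ\xi_i-\xi_i\Vert\to0,\]
for $v\in\cU(P)$ and $u\in\cN_M(P)$. Each $z_w$ and each $Jz_wJ$ commutes with $M$, $JMJ$ and $\ell^\infty(\Gamma)$, hence with $C$. So (b) and (c) follow.
\end{proof}

%%%%%%%%%%
\section{Application to $\SL_d(\Z)$}

By Corollary \ref{cartan}, Theorem \ref{SL thm} is a consequence of the following proposition.

\begin{prop}
For $d\geq2$, the boundary of $\Gamma=\SL_d(\Z)$ carries no balanced probability measure.
\end{prop}
\begin{proof}
Extend $g\mapsto g/\Vert g\Vert$ to a continuous map $a$ from $\Delta\Gamma$ to the unit sphere of $M_d(\R)$. By continuity, $a(s\omega t)$ is a positive multiple of $s\,a(\omega)\,t$, for $s,t\in\Gamma$. Bounded subsets of $\Gamma$ are finite, so for $\omega\in\partial\Gamma$ we have $\det a(\omega)=\lim_{g\to\omega}\Vert g\Vert^{-d}=0$. The range $V(\omega)$ of $a(\omega)$ therefore belongs to the compact metrizable space $\Gr$ of proper non-zero subspaces of $\R^d$, and
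\[V(s\omega t)=sV(\omega).\]
The map $V:\partial\Gamma\to\Gr$ is Borel, because the orthogonal projection onto $V(\omega)$ is $\lim_n(a(\omega)a(\omega)^*)^{1/n}$. Preimages under $V$ are right invariant, so a balanced probability measure on $\partial\Gamma$ would push forward to a $\Gamma$-invariant probability measure $\nu$ on $\Gr$.

Let $e=e_{ij}$ be a matrix unit with $i\neq j$. Then $1+e\in\Gamma$ and $(1+e)^n=1+ne$. By Poincar\'e recurrence, for $\nu$-almost every $W$ there are integers $n_k\to\infty$ with $(1+n_ke)W\to W$. For $w\in W$, this forces
\[ew=\lim_k\frac{(1+n_ke)w}{n_k}\in W.\]
So $\nu$-almost every $W$ is invariant under all $e_{ij}$ with $i\neq j$. These matrices generate the algebra $M_d(\R)$, which preserves no element of $\Gr$. This is a contradiction.
\end{proof}

\end{document}
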